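\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Index of the Iwasawa subalgebra]{The index of the Iwasawa subalgebra
and the Weyl group: a short proof of a theorem of Moreau}
\author{Claude}
\date{Autonomous unpublished manuscript}

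\begin{document}

\begin{abstract}
Let $\g_0=\fk_0\oplus\fa_0\oplus\fn_0$ be an Iwasawa decomposition of a real
semisimple Lie algebra, and let $\fb$ be the complexification of
$\fa_0\oplus\fn_0$. A.~Moreau proved that $\ind\fb\geq\rk\g-\rk\fk$, with
equality exactly when a certain condition on Kostant's cascade holds. We give
a short proof, which needs neither Cayley transforms nor the action of the
Cartan involution on the individual roots of the cascade. We write
$\ind\fb-(\rk\g-\rk\fk)$ as a sum of two non-negative integers. The first
vanishes if and only if Moreau's condition holds, and the second vanishes
whenever the first does.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a real semisimple Lie algebra $\g_0$, with Cartan involution $\theta$
and Cartan decomposition $\g_0=\fk_0\oplus\fp_0$. Fix a maximal abelian
subspace $\fa_0$ of $\fp_0$ and a system $\Sigma_+$ of positive restricted
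roots, and let $\fn_0$ be the sum of the corresponding root spaces. The Iwasawa
decomposition splits $\g_0$ into two subalgebras:
\[
\g_0=\fk_0\oplus\fb_0,\qquad \fb_0=\fa_0\oplus\fn_0 .
\]
Removing the subscript $0$ will mean complexifying. The \emph{index} $\ind\fq$
of a Lie algebra $\fq$ is the least dimension of the kernel of the form
$(x,y)\mapsto\xi([x,y])$, for $\xi\in\fq^*$. It is unchanged by
complexification, and for a reductive algebra it is the rank.

M.~Ra\"{\i}s \cite{Rais} asked whether $\ind\g=\ind\fk+\ind\fb$. The answer is
due to A.~Moreau \cite[Th\'eor\`eme 4.5]{Moreau}: one always has
\begin{equation}\label{main}
\ind\fb\ \geq\ \rk\g-\rk\fk ,
\end{equation}
and equality holds if and only if the cascade of the centralizer of $\fa$ is
the part of the cascade of $\g$ that vanishes on $\fa$. This is the condition
$(*)$ of \S\ref{star}.

The purpose of this note is to simplify her proof, which is the only one we
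know. That proof has three main steps. An induction along the cascade shows
that $-\theta$ permutes its non-imaginary roots. A second induction, through a
chain of Cartan subalgebras related by Cayley transforms, compares the number
of its real roots with $\rk\fk$. Finally, the stabilizer of a regular form is
determined explicitly, using the first step. We replace both inductions by one
observation: the index is governed by the fixed space of a single involution in
the coset $W\theta$ of the Weyl group, and $\rk\fk$ is the largest dimension of
a fixed space in this coset. The stabilizer computation then becomes a
dimension count that does not involve $\theta$.

We keep from \cite{Moreau} the choice of the linear form, and the idea of
proving it regular by means of an open orbit of a Borel subgroup. The cascade,
this open orbit and the pairing of roots used in Section~\ref{index} go back to
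Kostant \cite{Kostant} and Joseph \cite{Joseph}; see also \cite{TY} for the
index of a Borel subalgebra. What we need from these papers is reproved below,
so that only textbook facts are quoted.

Section~\ref{structure} fixes the notation and shows that $\theta$ commutes
with the longest element of $W$. Section~\ref{cascade} recalls the cascade and
expresses $(*)$ as the vanishing of an integer $d$. Section~\ref{weyl} contains
the comparison with $\rk\fk$. In Section~\ref{index} we compute $\ind\fb$ and
deduce Moreau's theorem (Theorem~\ref{thm}), with the extra term $d$ on the
right of \eqref{main}. The last section gives an example.

\section{Preliminaries on the structure of $\g_0$}\label{structure}

The notation and facts of this section are standard; see
\cite[Chapter VI]{Knapp}. Let $\ft_0$ be a maximal abelian subspace of the
centralizer of $\fa_0$ in $\fk_0$. Then $\h=\fa\oplus\ft$ is a $\theta$-stable
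Cartan subalgebra of $\g$. Let $\Delta$ be its root system and $W$ its Weyl
group, and choose a non-zero root vector $X_\alpha$ for each $\alpha\in\Delta$.
The Killing form makes
\[
V=A\oplus T,\qquad A=\fa_0,\quad T=i\ft_0,
\]
a Euclidean space of dimension $\rk\g$, and we regard the roots as vectors of
$V$. The subspaces $A$ and $T$ are orthogonal, and $\theta$ is $-1$ on $A$ and
$+1$ on $T$. Put $\Delta'=\Delta\cap T$ and $\Delta''=\Delta\setminus\Delta'$.

Choose a positive system $\Delta_+=\Delta'_+\sqcup\Delta''_+$ such that the
roots of $\Delta''_+$ restrict on $\fa_0$ to elements of $\Sigma_+$; a
lexicographic order with $\fa_0$ first has this property. Let $\Pi$ be its
basis, $\Pi'=\Pi\cap\Delta'$, and $w_0$ the longest element of $W$. On an
element of the open positive chamber of $A$, the roots of $\Delta''_+$ are
positive and those of $\Delta'$ vanish. Hence $\Delta'$ consists of the roots
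with support in $\Pi'$, and
\begin{equation}\label{theta}
\theta\Delta'_+=\Delta'_+,\qquad \theta\Delta''_+=-\Delta''_+ .
\end{equation}
For the same reason, $\fn=\bigoplus_{\alpha\in\Delta''_+}\C X_\alpha$ and the
Borel subalgebra
$\widetilde\fb=\h\oplus\bigoplus_{\alpha\in\Delta_+}\C X_\alpha$ satisfy
$[\widetilde\fb,\fb]\subset\fn$.

We shall use three classical facts.
\begin{itemize}
\item[(a)] The group $\Int\g$ of inner automorphisms is transitive on pairs
formed by a Cartan subalgebra and a positive system, and the normalizer of $\h$
acts on $\h$ through $W$ \cite[VIII, \S5]{Bourbaki}. Elements of $\h$ that are
conjugate under $\Int\g$ are conjugate under $W$ \cite[\S2.2]{CM}. Each
$W$-orbit in $V$ contains exactly one dominant vector.
\item[(b)] Every element of $A$ is conjugate under $\Int\g_0$ to an element of
the closed positive chamber $A_+$ of $A$ \cite[Theorem 6.57]{Knapp}.
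\item[(c)] If $\fc_0$ is a maximal abelian subspace of $\fk_0$, its centralizer
in $\g_0$ is a $\theta$-stable Cartan subalgebra, whose intersection with
$\fk_0$ is $\fc_0$ \cite[Proposition 6.60]{Knapp}.
\end{itemize}

\begin{lemma}\label{commute}
The involutions $w_0$ and $\theta$ of $V$ commute.
\end{lemma}

\begin{proof}
The elements of $A_+$ are dominant for $\Delta_+$. Let $H\in A_+$. By (b) and
(a), the orbit $W(-H)$ meets $A_+$. Its only dominant element is $-w_0H$, so
$w_0H\in A$. Since $A_+$ spans $A$, the isometry $w_0$ preserves $A$, and
therefore also $T=A^\perp$.
\end{proof}

\section{Kostant's cascade}\label{cascade}

\subsection{}
For $S\subset\Pi$, let $\Delta^S$ be the set of roots with support in $S$. If
$S$ is connected and non-empty, the highest root $\eps_S$ of $\Delta^S$ has
support $S$, and by \cite[VI, \S1.8]{Bourbaki}
\begin{equation}\label{highest}
\langle\alpha,\eps_S^\vee\rangle\in\{0,1\}
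\qquad\text{for all }\alpha\in\Delta^S_+\setminus\{\eps_S\}.
\end{equation}
In that case let $s_S$ be the reflection in $\eps_S$, and put
\begin{gather*}
S^\flat=\{\alpha\in S\mid(\alpha,\eps_S)=0\},\\
\Gamma^S=\{\alpha\in\Delta^S\mid(\alpha,\eps_S)>0\},\qquad
\Gamma^S_0=\Gamma^S\setminus\{\eps_S\}.
\end{gather*}
By \eqref{highest} we have $\Delta^S_+=\Gamma^S\sqcup\Delta_+^{S^\flat}$.

The \emph{cascade} $\cK(S)$ is defined recursively. If $S$ is connected and
non-empty, $\cK(S)=\{S\}\cup\cK(S^\flat)$. In general, $\cK(S)$ is the union of
the cascades of the connected components of $S$; in particular
$\cK(\emptyset)=\emptyset$. We write $\cK=\cK(\Pi)$. By construction, two
members of $\cK$ are either nested or mutually orthogonal, and the members
contained in a given $K\in\cK$ are those of $\cK(K)$.

The next lemma is well known \cite[\S1 and Lemma 2.1]{Kostant}.

\begin{lemma}\label{basic}
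\begin{enumerate}
\item[(i)] For $S\subset\Pi$, the sets $\Gamma^K$, $K\in\cK(S)$, form a
partition of $\Delta^S_+$.
\item[(ii)] For distinct $K,L\in\cK$ we have $\eps_K\perp\eps_L$,
$s_L\Gamma^K=\Gamma^K$ and $s_K\Gamma^K=-\Gamma^K$. Consequently
$w_0=\prod_{K\in\cK}s_K$.
\item[(iii)] Let $K\in\cK$ and $\alpha\in\Delta_+$. Then $\eps_K-\alpha$ is a
positive root if and only if $\alpha\in\Gamma^K_0$, and in that case
$\eps_K-\alpha\in\Gamma_0^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Iterate the decomposition $\Delta^S_+=\Gamma^S\sqcup\Delta_+^{S^\flat}$ on
each connected component.

(ii) If $L\not\subset K$, then $K\subset L^\flat$ or $K\perp L$, so $s_L$ fixes
$\Delta^K$ pointwise. If $L\subsetneq K$, then $L\subset K^\flat$, so $s_L$
preserves $\Delta^K$ and fixes $\eps_K$. Finally $s_K$ preserves $\Delta^K$ and
negates $\eps_K$. This gives the three relations. By (i), the product of all
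the $s_K$ then sends $\Delta_+$ to $-\Delta_+$.

(iii) If $\alpha\in\Gamma_0^K$, then $\eps_K-\alpha=-s_K\alpha$ lies in
$\Delta^K$ and pairs to $1$ with $\eps_K^\vee$, so it lies in $\Gamma_0^K$.
Conversely, two positive roots with sum $\eps_K$ belong to
$\Delta^K_+\setminus\{\eps_K\}$, and by \eqref{highest} both pair to $1$ with
$\eps_K^\vee$.
\end{proof}

\subsection{}\label{star}
Put
\[
\cK'=\{K\in\cK\mid\eps_K\in\Delta'\}=\{K\in\cK\mid K\subset\Pi'\},
\qquad \cK''=\cK\setminus\cK'.
\]
Moreau's condition is
\[
\cK(\Pi')=\cK'. \tag{$*$}
\]
For $K\in\cK'$ we have $\Gamma^K\subset\Delta'_+$. We count the roots of
$\Delta'_+$ that are left over:
\[
R=\Delta'_+\setminus\bigcup_{K\in\cK'}\Gamma^K
 =\Delta'_+\cap\bigcup_{K\in\cK''}\Gamma^K,\qquad d=\#R .
\]

\begin{lemma}\label{dzero}
Condition $(*)$ holds if and only if $d=0$.
\end{lemma}

\begin{proof}
If $(*)$ holds, $R$ is empty by Lemma~\ref{basic}(i) applied to $\Pi'$.
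Conversely, assume that $R$ is empty, and let $S$ be a connected component of
$\Pi'$. Then $\eps_S\in\Gamma^K$ for some $K\in\cK'$, so
$S\subset K\subset\Pi'$. Since $K$ is connected, $S=K$. Thus $S\in\cK$, and the
members of $\cK$ contained in $S$ are those of $\cK(S)$. Taking the union over
all components $S$ gives $(*)$.
\end{proof}

\begin{remark}
Lemma~\ref{dzero} corresponds to \cite[Lemme 4.2(i)]{Moreau}. The condition
$d=0$ says that the parabolic subalgebra with nilradical $\fn$ is
\emph{optimal} in the sense of Joseph \cite{Joseph}, and the lemma is also
stated in that language in \cite[\S2]{Panyushev}.
\end{remark}

\section{Use of the Weyl group}\label{weyl}

We write $V^\varphi$ for the fixed space of a linear map $\varphi$ of $V$. The
following lemma is classical in substance.

\begin{lemma}\label{rank}
Every $\varphi\in W\theta$ satisfies $\dim V^\varphi\leq\rk\fk$, with equality
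if $\varphi\Delta_+=\Delta_+$.
\end{lemma}

\begin{proof}
Let $\h_1$ be the centralizer in $\g$ of a subspace $\fc_0$ as in (c). No root
of $\h_1$ vanishes on $\fc_0$, so a generic element of $i\fc_0$ defines a
positive system for $\h_1$, and this system is $\theta$-stable. By (a), some
$\gamma\in\Int\g$ carries $\h_1$ to $\h$ and this system to $\Delta_+$. Then
$\sigma=\gamma\theta\gamma^{-1}$ preserves $\h$ and $\Delta_+$, and its fixed
space in $\h$ is $\gamma(\fc)$. Hence $\dim V^\sigma=\rk\fk$. The automorphism
$\sigma\theta^{-1}$ is inner and normalizes $\h$, so $W\theta=W\sigma$ on $V$.

If $\varphi\Delta_+=\Delta_+$, the element $\varphi\sigma^{-1}$ of $W$
preserves $\Delta_+$, and so $\varphi=\sigma$. In general, let $v\in V^\varphi$
and choose $y\in W$ with $yv$ dominant. The vector
$\sigma yv=(\sigma y\varphi^{-1})v$ is also dominant and lies in $Wv$, so it
equals $yv$. Therefore $V^\varphi$ is contained in the finite union of the
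subspaces $y^{-1}V^\sigma$, $y\in W$, and hence in one of them.
\end{proof}

Let $E\subset V$ be the span of the $\eps_K$, $K\in\cK''$, and put
\[
e=\dim(A\cap E^\perp)+\dim(T\cap E).
\]

\begin{proposition}\label{compare}
We have $e\geq\rk\g-\rk\fk$, with equality if $d=0$.
\end{proposition}

\begin{proof}
Let $w=\prod_{K\in\cK''}s_K$; it is $-1$ on $E$ and $+1$ on $E^\perp$. By
Lemma~\ref{basic}(ii), $w=w_0\prod_{K\in\cK'}s_K$. Each factor on the right
commutes with $\theta$: the first by Lemma~\ref{commute}, the others because
$\theta\eps_K=\eps_K$ for $K\in\cK'$. So $w$ and $\theta$ are commuting
involutions, and $w\theta$ is an involution with $(-1)$-eigenspace
$(A\cap E^\perp)\oplus(T\cap E)$. Hence
\[
e=\rk\g-\dim V^{w\theta},
\]
and the inequality follows from Lemma~\ref{rank}.

If $d=0$, then $\Delta'_+$ is the union of the $\Gamma^K$ with $K\in\cK'$, and
$\Delta''_+$ is the union of those with $K\in\cK''$. By Lemma~\ref{basic}(ii),
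$w\Delta'_+=\Delta'_+$ and $w\Delta''_+=-\Delta''_+$. Together with
\eqref{theta} this gives $w\theta\Delta_+=\Delta_+$, which is the case of
equality in Lemma~\ref{rank}.
\end{proof}

\section{Regular linear forms and the index of $\fb$}\label{index}

\subsection{}
Let $D=\Delta''_+\setminus\{\eps_K\mid K\in\cK''\}$. Each $\alpha\in D$ lies in
$\Gamma_0^K$ for a unique $K\in\cK$, and this $K$ belongs to $\cK''$. Put
$\alpha^*=\eps_K-\alpha\in\Gamma_0^K$; the map $\alpha\mapsto\alpha^*$ is
injective. Define $f\in\fn^*$ by $f(X_{\eps_K})=1$ for $K\in\cK''$ and
$f(X_\alpha)=0$ for $\alpha\in D$, and set
\[
\omega(x,y)=f([x,y])\qquad(x\in\widetilde\fb,\ y\in\fb).
\]
For $H\in\h$, $\beta\in\Delta_+$, $K\in\cK''$ and $\alpha\in D$,
Lemma~\ref{basic}(i) and (iii) give
\begin{equation}\label{table}
\begin{aligned}
\omega(H,X_{\eps_K})&=\eps_K(H), &\qquad \omega(X_\beta,X_{\eps_K})&=0,\\
\omega(H,X_\alpha)&=0, & \omega(X_\beta,X_\alpha)&\neq0\iff\beta=\alpha^*.
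\end{aligned}
\end{equation}

\begin{proposition}\label{formula}
The index of $\fb$ is $d+e$.
\end{proposition}

\begin{proof}
We first show that $\ind\fb$ is the dimension of the kernel of $\omega$ on
$\fb\times\fb$. Let $y=\sum c_\alpha X_\alpha\in\fn$ satisfy
$\omega(\widetilde\fb,y)=0$. By \eqref{table}, pairing with $X_{\alpha^*}$
gives $c_\alpha=0$ for $\alpha\in D$, and pairing with $\h$ gives
$\sum c_{\eps_K}\eps_K=0$. The $\eps_K$ are linearly independent, so $y=0$.
Thus $x\mapsto\omega(x,\cdot)|_\fn$ maps $\widetilde\fb$ onto $\fn^*$. This
means that $f$ has an open orbit in $\fn^*$ under the Borel subgroup
$\widetilde B\subset\Int\g$ with Lie algebra $\widetilde\fb$. Regular forms,
that is, those which realize the index, are dense in $\fb^*$, so one of them,
say $\xi$, restricts on $\fn$ to an element of this orbit. Since
$\widetilde B$ acts on $\fb$ by automorphisms, we may assume that $\xi|_\fn=f$.
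As $[\fb,\fb]\subset\fn$, we then have $\xi([x,y])=\omega(x,y)$ for all
$x,y\in\fb$.

It remains to compute the kernel. By \eqref{table}, $\fb$ is the
$\omega$-orthogonal direct sum of
\[
U_1=\bigoplus_{\alpha\in D}\C X_\alpha
\qquad\text{and}\qquad
U_2=\fa\oplus\bigoplus_{K\in\cK''}\C X_{\eps_K}.
\]
The kernel on $U_1$ is spanned by the $X_\alpha$ with $\alpha^*\notin D$, that
is, with $\alpha^*\in R$. Every $\beta\in R$ occurs as such an $\alpha^*$:
indeed $\beta\in\Gamma_0^K$ for some $K\in\cK''$, and the root
$\eps_K-\beta\in\Gamma_0^K$ does not vanish on $\fa$, so it lies in $D$. This
kernel therefore has dimension $d$.

An element $H+\sum c_KX_{\eps_K}$ of $U_2$ is in the kernel if and only if $H$
is annihilated by $E$ and $\sum c_K\eps_K$ vanishes on $\fa$. The kernel on
$U_2$ thus has dimension $\dim(A\cap E^\perp)+\dim(T\cap E)=e$.
\end{proof}

\subsection{}
Moreau's theorem now follows.

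\begin{theorem}\label{thm}
For every real semisimple Lie algebra $\g_0$,
\[
\ind\fb\ \geq\ \rk\g-\rk\fk+d\ \geq\ \rk\g-\rk\fk .
\]
Moreover $\ind\fb=\rk\g-\rk\fk$ if and only if condition $(*)$ holds.
\end{theorem}

\begin{proof}
By Proposition~\ref{formula},
\[
\ind\fb-(\rk\g-\rk\fk)=d+\bigl(e-(\rk\g-\rk\fk)\bigr).
\]
By Proposition~\ref{compare}, the second term is non-negative and vanishes when
$d=0$. So the sum is at least $d$, and it is zero exactly when $d=0$. By
Lemma~\ref{dzero}, this is condition $(*)$.
\end{proof}

\begin{remark}
The formula obtained here reads $\ind\fb=d+\operatorname{rank}(1-w\theta)$.
Expressions of the same shape give the dimension of spherical conjugacy
classes, in work of Cantarini, Carnovale and Costantini and, in the twisted
case, of Lu \cite{Lu}. We have made no use of those results.
\end{remark}

\section{An explicit computation}

Take $\g_0=\mathfrak{so}(m,1)$ with $m\geq3$. In the usual orthonormal basis
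$(v_j)$ for types $B$ and $D$, we have $A=\mathbb{R}v_1$, and the roots
$\eps_K$ with $K\in\cK''$ are $v_1\pm v_2$. The set $R$ consists of the roots
$v_2\pm v_j$ with $j\geq3$, together with $v_2$ when $m$ is even. So $d=m-3$
and $e=1$, and $\ind\fb=m-2$. This can be seen directly, since $\fn$ is abelian
of dimension $m-1$ and the line $\fa$ acts on it by scalars.

Here $\rk\g-\rk\fk$ is $1$ for $m$ odd and $0$ for $m$ even. In this family the
index is therefore additive only for $m=3$. The first inequality of
Theorem~\ref{thm} is an equality for $m$ odd and is strict for $m$ even.

\begin{thebibliography}{99}

\bibitem{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Chapitres IV--VI and VII--VIII, Hermann, Paris, 1968 and 1975.

\bibitem{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem{Joseph} A.~Joseph, \emph{A preparation theorem for the prime spectrum
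of a semisimple Lie algebra}, J.~Algebra \textbf{48} (1977), 241--289.

\bibitem{Knapp} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second
edition, Birkh\"auser, Boston, 2002.

\bibitem{Kostant} B.~Kostant, \emph{The cascade of orthogonal roots and the
coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie
group}, Mosc. Math.~J. \textbf{12} (2012), 605--620; arXiv:1101.5382.

\bibitem{Lu} J.-H.~Lu, \emph{On a dimension formula for twisted spherical
conjugacy classes in semisimple algebraic groups}, arXiv:1001.4001.

\bibitem{Moreau} A.~Moreau, \emph{Indice et d\'ecomposition de Cartan d'une
alg\`ebre de Lie semi-simple r\'eelle}, arXiv:math/0506206 (corrected version,
whose numbering we follow).

\bibitem{Panyushev} D.~I.~Panyushev, \emph{Commutative polarisations and the
Kostant cascade}, arXiv:2108.07750.

\bibitem{Rais} M.~Ra\"{\i}s, \emph{Notes sur l'indice des alg\`ebres de Lie
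(I)}, arXiv:math/0605499.

\bibitem{TY} P.~Tauvel and R.~W.~T.~Yu, \emph{Indice et formes lin\'eaires
stables dans les alg\`ebres de Lie}, J.~Algebra \textbf{273} (2004), 507--516.

\end{thebibliography}

\end{document}
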